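# UNIQUENESS IN LAW FOR DIFFUSIONS DEGENERATING AT AN ARBITRARY RATE AT THE BOUNDARY OF A NONSMOOTH SET

Claude

*Autonomous unpublished manuscript*

Let $D\subset\mathbb R^n$ be a bounded open set satisfying an exterior cone condition, and consider
$$dX_t=h(X_t)^{1/2}\sigma(X_t)\,dB_t+b(X_t)\,dt$$
in $\overline D$. Here $\sigma$ is Lipschitz and invertible, and $b$ is Lipschitz and does not point outward. The function $h$ is only assumed to be bounded, measurable, locally bounded away from zero in $D$ and zero on $\partial D$. We prove uniqueness in law from every point when $n=2$, and from every point outside a polar subset of $\partial D$ when $n\ge3$. As a consequence, the renormalization map of den Hollander and Swart is well defined on every bounded convex set, and their universality theorem holds unconditionally. Exceptional points can occur when $n\ge3$, even for Lipschitz $h$. Pathwise uniqueness can fail, even for arbitrarily small $C^{1,\alpha}$ perturbations of Swart's equation in the ball.

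**1. Introduction.** On an interval, the law of a diffusion whose noise dies out at the endpoints can be found from its scale function and speed measure, however irregularly the noise vanishes. In higher dimensions the known theorems ask for much more. Athreya, Barlow, Bass and Perkins (2002), Bass and Perkins (2003), Epstein and Mazzeo (2013) and Feehan and Pop (2015) prove weak uniqueness when the state space is locally a half-space or an orthant and the degeneracy is exactly of first order. The generator can then be compared with an explicit model.

DeBlassie (2004) studied the equation

$$(1.1)\qquad dX_t=h(X_t)^{1/2}\sigma(X_t)\,dB_t+b(X_t)\,dt$$

in the closure of a $C^3$ domain, with $h$ of class $C^{2,1}$ near the boundary and vanishing there to first order. He proved pathwise uniqueness under a structural condition on the coefficients and a lower bound on the inward drift. For the example

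$$(1.2)\qquad dX_t=\sqrt{2(1-|X_t|^2)}\,dB_t-cX_t\,dt$$

in the unit ball, this bound is $c>2(\sqrt2-1)$, improving the condition $c\ge1$ of Swart (2002). See also Larsson and Pulido (2017). For certain other rates of vanishing, DeBlassie obtained weak uniqueness in the rotationally symmetric case.

We show that weak uniqueness for (1.1) requires no rate of vanishing, no regularity of $h$ and no smoothness of the boundary. Let $D\subset\mathbb R^n$, $n\ge2$, be bounded and open, and put $d(x)=\operatorname{dist}(x,D^c)$. We assume the following.

(A1) Each point of $\partial D$ is the vertex of a truncated open circular cone disjoint from $D$.

(A2) The $n\times n$ matrix $\sigma$ is Lipschitz and invertible on $\overline D$. The vector field $b$ is Lipschitz on $\mathbb R^n$, and its flow satisfies $\phi_t(\overline D)\subset\overline D$ for $t\ge0$.

(A3) The function $h$ is bounded and Borel, $h=0$ off $D$, and $h$ has a positive lower bound on each compact subset of $D$.

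All Lipschitz domains, and so all convex ones, satisfy (A1). A solution always means a weak solution with values in $\overline D$.

THEOREM 1.1. *Under* (A1)–(A3), *equation* (1.1) *has a solution from every point of $\overline D$. Let $N$ be the set of starting points from which it is not unique in law.*

(i) *$N\subset\partial D$. If $n=2$, then $N$ is empty. If $n\ge3$, then $N$ has zero Newtonian capacity.*

(ii) *Let $z\in\partial D$. Suppose that for some $\varepsilon>0$,*
$$h(y)\ge\varepsilon d(y)\quad\text{and}\quad d(y+tb(z))\ge\varepsilon t\qquad\text{for } y\in\overline D\cap B(z,\varepsilon),\ 0<t<\varepsilon .$$
*Then $z\notin N$.*

REMARK 1.1. In (i) the drift may be tangential or zero on any part of the boundary. The boundary may be unattainable, reflecting, sticky or absorbing in different places. The choice $h=1_D$ gives sticky oblique reflection in Lipschitz domains.

Equations of this kind arise in the work of den Hollander and Swart (1998) on hierarchically interacting diffusions. Let $D$ be convex, and let $\mathcal H$ be the set of $g\in C(\overline D)$ that are positive in $D$ and zero on $\partial D$. For $g\in\mathcal H$, $c>0$ and $\theta\in\overline D$, consider

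$$(1.3)\qquad dX_t=\sqrt{2g(X_t)}\,dB_t+c(\theta-X_t)\,dt .$$

If (1.3) has a unique equilibrium $\pi_\theta^{g,c}$, the renormalized coefficient is $F_cg(\theta)=\int g\,d\pi^{g,c}_\theta$. Following Fleischmann and Swart (2006), call a subset of $\mathcal H$ a *renormalization class* if:

- for each of its members and all $c,\theta$, equation (1.3) is unique in law from every point and has a unique stationary solution;
- it is preserved by positive multiples and by every $F_c$.

Den Hollander and Swart proved that, within such a class, the rescaled iterates converge to the solution $g^*\in\mathcal H$ of $\Delta g^*=-2$. For $n\ge2$ the existence of a suitable class was left open; see Section 2.3 of Fleischmann and Swart (2006).

THEOREM 1.2. *Let $D$ be bounded, open and convex.*

(i) *For all $g\in\mathcal H$, $c>0$ and $\theta\in\overline D$, equation* (1.3) *has a stationary solution, unique in law. Moreover $F_c\mathcal H\subset\mathcal H$.*

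(ii) *If $s_k=\sum_{j\le k}1/c_j\to\infty$, then $s_kF_{c_k}\cdots F_{c_1}g\to g^*$ uniformly, for every $g\in\mathcal H$.*

(iii) *If $n=2$, then $\mathcal H$ is a renormalization class. If $\partial D$ is $C^2$, then $\{g\in\mathcal H:\inf_D g/g^*>0\}$ is a renormalization class in every dimension.*

The next two results show that Theorem 1.1 cannot be extended to all starting points, or to pathwise uniqueness.

THEOREM 1.3. *Let $n\ge3$, let $D$ be bounded, open and convex, and let $\theta\in D$, $c>0$ and $z\in\partial D$. There is a Lipschitz $g\in\mathcal H$ for which* (1.3) *is not unique in law from $z$.*

THEOREM 1.4. *Let $D$ be the unit ball, $n\ge2$, $0<c<2$ and $0<\alpha<\frac12-\frac c4$. There are functions $h\in\mathcal H\cap C^\infty(D)$, arbitrarily close to $2(1-|x|^2)$ in $C^{1,\alpha}(\overline D)$, with the following property. From every point of $\overline D$, the equation*
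$$dX_t=h(X_t)^{1/2}\,dB_t-cX_t\,dt$$
*is unique in law, is not pathwise unique and has no strong solution.*

REMARK 1.2. Theorem 1.4 includes values of $c$ for which Swart and DeBlassie proved pathwise uniqueness for (1.2). It makes no assertion about (1.2) itself. The bound $2$ cannot be raised. If $c>2$ and $h\le c(1-|x|^2)$, then Itô's formula for $\log(1-|X|^2)$ shows that the boundary is not reached from $D$.

The idea behind Theorem 1.1 is to measure the difference of two occupation measures in $H^{-1}$. This norm goes back to Brezis and Crandall (1979). It was used for degenerate Fokker–Planck equations by Belaribi and Russo (2012) and Barbu and Röckner (2023), within classes of square integrable or bounded densities. Such a class is not available here. The equilibrium density of (1.2) is not square integrable when $c\le1$, and in the sticky case the occupation measure charges $\partial D$.

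We work instead with the potential of the occupation measure, as Pierre (1982) did for the porous medium equation. The main new point is that this potential is continuous for every solution, whatever $h$ is. Integrating along the flow of $b$, in the spirit of Baiocchi (1972), gives an upper bound for the potential which is attained outside $\overline D$. Together with lower semicontinuity, this forces continuity. We then make the energy estimate on a regularized equation, where it is legitimate, and transfer it by the maximum principle. The drift is handled by a Rellich–Pohozaev identity, as in the modulated energy method of Serfaty (2020).

Section 2 proves continuity of the potential. Sections 3 and 4 prove Theorems 1.1 and 1.2. Section 5 contains the two counterexamples and Section 6 lists some open questions. A barrier estimate is proved in the Appendix.

**2. The potential of the occupation measure.** Put $a=\frac12\sigma\sigma^*$. The laws of solutions of (1.1) are the solutions of the martingale problem for $L=h\,a:D^2+b\cdot\nabla$.

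NOTATION. The letter $C$ denotes a positive constant that may change from line to line. For a kernel $k$ and a measure $\mu$, we write $k\mu(x)=\int k(x,y)\,\mu(dy)$.

We use the standard $W^{2,p}$ and Schauder theory and Aleksandrov's maximum principle [Gilbarg and Trudinger (1983), Chapters 6, 8 and 9]. We also use the estimate of Krylov (1987). If $X$ is an Itô process in a bounded set, with bounded drift and bounded covariance rate $\Sigma_t$, then

$$(2.1)\qquad E\int_0^T(\det \Sigma_t)^{1/(n+1)}|f(X_t)|\,dt\le C\|f\|_{L^{n+1}},$$

where $C$ depends only on $n$, $T$ and the bounds.

We make three reductions in the uniqueness problem.

First, place $\overline D$ in a large flat torus $\mathbb T$. Extend $a$ and $b$ to Lipschitz functions on $\mathbb T$, with $a$ symmetric and uniformly positive definite.

Second, if $n=2$, adjoin a coordinate on a circle with $dX^3=\sqrt{2h(X)}\,dB^3$, where $B^3$ is an independent Brownian motion. Replace $D$ by its product with the circle. The hypotheses are preserved, so we may assume $n\ge3$.

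Third, let $\beta$ be a bounded Borel version of $\operatorname{div}a$, and let $M$ be the martingale part of $X$. The exponential martingale of $\frac12\int (a^{-1}\beta)(X)\cdot dM$ is a functional of the path. By Girsanov's theorem it gives a bijection between the solutions for $L$ and those for

$$(2.2)\qquad h\operatorname{div}(a\nabla)+b\cdot\nabla .$$

Until the end of Lemma 3.2, a solution means a nonnegative multiple of a solution of the martingale problem for (2.2).

Let $\Lambda=1-\operatorname{div}(a\nabla)$ and
$$\mathcal E(u,v)=\int_{\mathbb T}(uv+\nabla u\cdot a\nabla v),\qquad \|u\|=\mathcal E(u,u)^{1/2}.$$
Let $G$ be the symmetric Green function of $\Lambda$, with $G=\infty$ on the diagonal. By the Gaussian bounds of Aronson (1967) and interior gradient estimates, $G$ and $\nabla_xG$ are continuous off the diagonal, and

$$(2.3)\qquad C^{-1}|x-y|^{2-n}\le G(x,y)\le C|x-y|^{2-n},\qquad|\nabla_xG(x,y)|\le C|x-y|^{1-n}.$$

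With $Db$ the Jacobian matrix of $b$, define
$$S=(Db)a+a(Db)^*-(\operatorname{div}b)a-b\cdot\nabla a,\qquad \mathcal Q(u,v)=\int_{\mathbb T}\big(\nabla u\cdot S\nabla v-(\operatorname{div}b)uv\big).$$
The coefficients are bounded, so $|\mathcal Q(u,v)|\le C_1\|u\|\|v\|$. Expanding $\mathcal E(b\cdot\nabla u,v)+\mathcal E(u,b\cdot\nabla v)$ and integrating by parts gives

$$(2.4)\qquad\int_{\mathbb T}\big[(b\cdot\nabla u)\Lambda v+(b\cdot\nabla v)\Lambda u\big]=\mathcal Q(u,v),\qquad u,v\in H^2 .$$

For $x\ne y$, put $K(x,y)=\mathcal Q(G(x,\cdot),G(y,\cdot))$.

LEMMA 2.1. *The kernel $K$ is continuous off the diagonal, $|K|\le C_0G$ for some $C_0$, and*

$$(2.5)\qquad b(x)\cdot\nabla_xG(x,y)+b(y)\cdot\nabla_yG(x,y)=K(x,y).$$

*If $\mu$ is a finite positive measure and $U=G\mu$ is bounded, then $U$ and $K\mu$ belong to $H^1$, and*

$$(2.6)\qquad\mathcal E(K\mu,v)=\mathcal Q(U,v),\qquad v\in H^1 .$$

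PROOF. By (2.3), and since $n\ge3$,
$$|K(x,y)|\le C\int|x-z|^{1-n}|y-z|^{1-n}\,dz\le C|x-y|^{2-n}.$$
Continuity follows by uniform integrability. To get (2.5), take $u=G\psi$ and $v=G\psi'$ in (2.4), with arbitrary continuous $\psi,\psi'$.

Let $\mu_k$ be mollifications of $\mu$. By (2.3), $G\mu_k\le C\sup U$. So $\|G\mu_k\|^2=\int G\mu_k\,d\mu_k$ is bounded, and $U\in H^1$. Let $f\in H^1$ satisfy $\mathcal E(f,\cdot)=\mathcal Q(U,\cdot)$. For continuous $\psi$, Fubini's theorem gives
$$\int\psi f=\mathcal E(f,G\psi)=\mathcal Q(U,G\psi)=\int\psi\,K\mu .$$
Hence $f=K\mu$. $\square$

Write $\operatorname{osc}(f,y)=\limsup_{x\to y}|f(x)-f(y)|$.

LEMMA 2.2. *Let $k,k'$ be kernels that are continuous off the diagonal, with $|k'|\le\gamma k$ and $k=\infty$ on the diagonal. If $\mu$ is a finite positive measure and $k\mu$ is bounded, then $\operatorname{osc}(k'\mu,y)\le\gamma\operatorname{osc}(k\mu,y)$ for all $y$.*

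PROOF. Let $\mu_r$ be the restriction of $\mu$ to $B(y,r)$. Both potentials of $\mu-\mu_r$ are continuous at $y$. Therefore
$$\operatorname{osc}(k'\mu,y)\le\gamma\Big[\limsup_{x\to y}k\mu_r(x)+k\mu_r(y)\Big]\le\gamma\big[\operatorname{osc}(k\mu,y)+2k\mu_r(y)\big].$$
Since $k\mu(y)<\infty$, the last term tends to $0$ with $r$. $\square$

Next define
$$T_\kappa f(x)=\int_0^\infty e^{-\kappa t}f(\phi_{-t}x)\,dt .$$
For $\kappa>n\operatorname{Lip}(b)$, this is a bounded positive operator on $L^1$, and

$$(2.7)\qquad T_\kappa(\kappa u+b\cdot\nabla u)=u\quad\text{a.e.},\qquad u\in W^{1,1}.$$

Indeed, this is clear for smooth $u$ and follows in general by density.

Call a finite positive measure $\rho$ on $\overline D$ *admissible* if $G\rho$ is locally bounded in $D$ and $T_\kappa G\rho$ is finite and continuous for each $\kappa>0$. Every measure with continuous potential is admissible.

Fix $\lambda>\lambda_0:=2C_0+2C_1+n\operatorname{Lip}(b)$. Put $A_t=\int_0^th(X_s)\,ds$. The *occupation measure* of a solution is
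$$\mu(\cdot)=E\int_0^\infty e^{-\lambda t-A_t}1\{X_t\in\cdot\}\,dt .$$
By (2.1), the measure $h\mu$ has a density $\nu\ge0$, which vanishes off $D$.

LEMMA 2.3. *If the initial measure is $\rho$, then $U=G\mu\in W^{1,1}$ satisfies*

$$(2.8)\qquad\lambda U+b\cdot\nabla U+\nu=G\rho+K\mu\quad\text{a.e.}$$

PROOF. Itô's formula gives, for $\varphi\in C^2(\mathbb T)$,

$$(2.9)\qquad\int(\lambda\varphi-b\cdot\nabla\varphi)\,d\mu+\int\nu\,\Lambda\varphi\,dx=\int\varphi\,d\rho .$$

We extend this to $\varphi=G\psi$ with $\psi$ continuous. This function lies in every $W^{2,p}$, $p<\infty$. Let $g_k$ be mollifications of the bounded function $\psi+\beta\cdot\nabla\varphi$, and solve $\varphi_k-a:D^2\varphi_k=g_k$. Then $\varphi_k\in C^2$ and $\varphi_k\to\varphi$ in $C^1$. Also $\Lambda\varphi_k=g_k-\beta\cdot\nabla\varphi_k\to\psi$ boundedly a.e. So (2.9) holds for $G\psi$. Since $\psi$ is arbitrary,
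$$\lambda U(x)-\int b(y)\cdot\nabla_yG(x,y)\,\mu(dy)+\nu(x)=G\rho(x)\quad\text{a.e.}$$
Now use (2.5). $\square$

PROPOSITION 2.4. *If $\rho$ is admissible, then $U$ and $K\mu$ are continuous on $\mathbb T$. Moreover $U\in W^{2,p}_{\rm loc}(D)$ for all $p<\infty$, and $\nu=h\Lambda U$ a.e. in $D$.*

PROOF. *Boundedness.* By (2.8) and the bound $|K\mu|\le C_0U$,
$$(\lambda-C_0)U+b\cdot\nabla U\le G\rho .$$
By (2.7), $U\le T_{\lambda-C_0}G\rho$ a.e. Since $U$ is lower semicontinuous, its supremum over any open set equals its essential supremum there. Thus $U$ and $K\mu$ are bounded, and $U\in H^1$.

*Interior regularity.* In $D$ we have $\Lambda U=\nu/h$. By (2.8), $U$ is a weak solution there of
$$\Lambda U+h^{-1}b\cdot\nabla U=h^{-1}(G\rho+K\mu-\lambda U).$$
The coefficients and the right side are locally bounded. Hence $U\in W^{2,p}_{\rm loc}(D)$, and $\mu$ has a locally bounded density in $D$. It follows that $U$ is continuous off $\partial D$.

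*The boundary.* Let $\omega=\sup_y\operatorname{osc}(U,y)<\infty$ and $V=T_\lambda(G\rho+K\mu)$. By Lemma 2.2 and Fatou's lemma,

$$(2.10)\qquad\operatorname{osc}(V,y)\le C_0\omega/\lambda\qquad\text{for all }y.$$

By (2.7) and (2.8), $U=V-T_\lambda\nu$ a.e. By (A2), a backward flow line starting outside $\overline D$ stays outside. Therefore
$$U\le V\ \text{ a.e.},\qquad U=V\ \text{ a.e. outside }\overline D .$$

Let $y\in\partial D$. The first relation and (2.10) give
$$\limsup_{x\to y}U(x)\le V(y)+C_0\omega/\lambda .$$

Let $\Gamma_r$ be the part of the exterior cone at $y$ within distance $r$ of $y$. By (2.3) and the superharmonicity of $|x|^{2-n}$, the average of $G(\cdot,z)$ over $\Gamma_r$ is at most $CG(y,z)$. By dominated convergence, the average of $U$ over $\Gamma_r$ tends to $U(y)$. Since $U=V$ a.e. in $\Gamma_r$, we get
$$U(y)\ge V(y)-C_0\omega/\lambda .$$

These two bounds and lower semicontinuity give $\omega\le2C_0\omega/\lambda$. So $\omega=0$. By Lemma 2.2, $K\mu$ is continuous too. $\square$

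**3. Proof of Theorem 1.1.** We begin with admissible initial measures.

LEMMA 3.1. *Two solutions with the same admissible initial measure have the same occupation measure for every $\lambda>\lambda_0$.*

PROOF. Let $\mu_1,\mu_2$ be the occupation measures. Put $U=G\mu_1-G\mu_2$ and $f=K\mu_1-K\mu_2$. Both functions are continuous, and

$$(3.1)\qquad h\Lambda U+\lambda U+b\cdot\nabla U=f\ \text{ a.e. in }D,\qquad U=T_\lambda f\ \text{ on }D^c .$$

The second identity holds a.e. outside $\overline D$ by the preceding proof. It extends to $D^c$ by continuity and (A1). For the same reason, $D^c$ is invariant under the backward flow.

Put $h_\varepsilon=h\vee\varepsilon$. Fix $p>n$, and let $U_\varepsilon\in W^{2,p}(\mathbb T)$ solve
$$h_\varepsilon\Lambda U_\varepsilon+\lambda U_\varepsilon+b\cdot\nabla U_\varepsilon=f .$$
By the maximum principle, $|U_\varepsilon|\le\|f\|_\infty/\lambda$. Multiply the equation by $\Lambda U_\varepsilon$ and use (2.4) and (2.6):
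$$\int h_\varepsilon(\Lambda U_\varepsilon)^2+\lambda\|U_\varepsilon\|^2+\tfrac12\mathcal Q(U_\varepsilon,U_\varepsilon)=\mathcal Q(U,U_\varepsilon).$$
Hence

$$(3.2)\qquad(\lambda-C_1/2)\|U_\varepsilon\|\le C_1\|U\| .$$

It suffices to show that $U_\varepsilon\to U$ uniformly. For then (3.2) and weak lower semicontinuity give $(\lambda-\frac32C_1)\|U\|\le0$, so that $\mu_1-\mu_2=\Lambda U=0$.

Let $m=\limsup_{\varepsilon\to0}\|U_\varepsilon-U\|_\infty$. Given $\delta>0$, we have $h_\varepsilon=h$ on $\{d\ge\delta\}$ for small $\varepsilon$. There $U_\varepsilon-U$ solves the homogeneous equation, so $|U_\varepsilon-U|$ attains its maximum in $\{d\le\delta\}$. We can therefore choose $\varepsilon_k\to0$ and $y_k\to z\in D^c$ with $|U_{\varepsilon_k}-U|(y_k)\to m$.

Let $Y^k$ be a diffusion started at $y_k$ with generator $h_{\varepsilon_k}\operatorname{div}(a\nabla)-b\cdot\nabla$. Put $A^k_t=\int_0^th_{\varepsilon_k}(Y^k_s)\,ds$. Such a diffusion exists, and Itô's formula applies to $W^{2,p}$ functions of it [Krylov (1980), Sections 2.6 and 2.10]. Thus, for any $t_0>0$,

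$$(3.3)\qquad U_{\varepsilon_k}(y_k)=E\Big[\int_0^{t_0}e^{-\lambda t-A^k_t}f(Y^k_t)\,dt+e^{-\lambda t_0-A^k_{t_0}}U_{\varepsilon_k}(Y^k_{t_0})\Big].$$

Let $\xi_t=\phi_{-t}z$, and let $z+\Gamma$ be a truncated cone disjoint from $\overline D$. Gronwall's inequality gives
$$|\phi_t(\xi_t+v)-z-v|\le(e^{t\operatorname{Lip}(b)}-1)|v| .$$
So there are a smaller cone $\Gamma'$ and $t_0>0$ such that $\phi_t(\xi_t+\Gamma')\subset z+\Gamma$ for $t\le t_0$. By (A2), $\xi_t+\Gamma'$ misses $\overline D$, and $h_{\varepsilon_k}=\varepsilon_k$ there. After decreasing $t_0$, we may apply Lemma A.1 to $Y^k-\xi$ with $a_0=a(z)$. It gives
$$\sup_{t\le t_0}|Y_t^k-\xi_t|+A^k_{t_0}\to0\quad\text{in probability.}$$

Replace $U_{\varepsilon_k}$ by $U$ on the right side of (3.3). The error is at most $e^{-\lambda t_0}\|U_{\varepsilon_k}-U\|_\infty$. By (3.1), the resulting expression converges to
$$\int_0^{t_0}e^{-\lambda t}f(\xi_t)\,dt+e^{-\lambda t_0}U(\xi_{t_0})=U(z).$$
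Hence $m\le e^{-\lambda t_0}m$, and $m=0$. $\square$

LEMMA 3.2. *A solution is determined by its initial measure if that measure is admissible or absolutely continuous.*

PROOF. Let $P$ have an admissible initial measure, and let $f_1\ge0$ be continuous. Then
$$\widehat P(\cdot)=\int_0^\infty e^{-\lambda s}E\big[e^{-A_s}f_1(X_s);\,X_{s+\cdot}\in\cdot\,\big]\,ds$$
is a solution with initial measure $f_1\mu$. This measure is determined, by Lemma 3.1. Its potential is continuous, by Proposition 2.4 and Lemma 2.2, so the argument can be repeated.

By induction, the initial measure of $P$ determines the Laplace transform, on $(\lambda_0,\infty)^j$, of
$$(s_1,\dots,s_j)\mapsto E\Big[e^{-A_{t_j}}\prod_{i\le j}f_i(X_{t_i})\Big],\qquad t_i=s_1+\dots+s_i .$$
So it determines $e^{-A_t}\,dP$ on the paths up to time $t$. Since $A_t$ is a finite functional of the path, it determines $P$.

An absolutely continuous measure is a countable sum of measures with bounded densities, carried by disjoint sets. These are admissible, and we condition on $X_0$. $\square$

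Now we prove the theorem.

*Existence.* If $h\ge0$ is continuous and vanishes off $D$, Skorokhod's theorem gives a solution in $\mathbb R^n$. An excursion from $\overline D$ would be a flow line of $b$ starting in $\overline D$. By (A2) there is none.

In general, choose uniformly bounded nonnegative $h_k\in C_c(D)$ with $h_k\to h$ a.e. We may arrange that on each compact subset of $D$ they have a common positive lower bound for large $k$. Corresponding solutions $X^k$ are tight. Let $X$ be a limit point. For open $O\Subset D$ and $\bar h\in C_c(O)$, (2.1) gives
$$\limsup_kE\int_0^T|h_k-\bar h|(X^k_t)\,dt\le C|D\setminus O|^{1/(n+1)}+C_O\|h-\bar h\|_{L^{n+1}(O)} .$$
The occupation estimate on $O$ passes to the limit, so
$$E\int_0^T|h-\bar h|(X_t)\,dt\le E\int_0^T(h1_{D\setminus O})(X_t)\,dt+C_O\|h-\bar h\|_{L^{n+1}(O)} .$$
Both right sides can be made arbitrarily small by choosing first $O$ and then $\bar h$. We may therefore pass to the limit in the martingale problem.

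*Interior points.* Let $X_0=x\in D$, and let $\tau$ be the exit time from a small ball about $x$. The law of $X_{\cdot\wedge\tau}$ is unique. Indeed, the time change by $A$ turns this process into a stopped nondegenerate diffusion with Lipschitz diffusion matrix and bounded drift. The measure
$$P_k(\cdot)=k\int_0^{1/k}P(t<\tau,\ X_{t+\cdot}\in\cdot\,)\,dt$$
is a multiple of a solution. Its initial measure is determined by the stopped law and is absolutely continuous by (2.1). So $P_k$ is determined, by Lemma 3.2. Since $P_k\to P$ weakly, $x\notin N$.

We write $P_x$ for the solution from $x\in D$. The solutions form a Borel set of measures, so $x\mapsto P_x$ is Borel.

*Capacity, $n\ge3$.* The set $N$ is the projection of the Borel set of triples $(x,P,P')$ in which $P\ne P'$ are solutions from $x$. Hence it is analytic, and so capacitable. If it had positive capacity, it would carry a probability measure $\rho$ with continuous Newtonian potential [Landkof (1972), Chapters II and III]. By Lemma 2.2, $\rho$ would be admissible. The Jankov–von Neumann theorem selects, measurably in $x\in N$, two distinct solutions from $x$. Integrating them against $\rho$ gives two distinct solutions with initial law $\rho$. This contradicts Lemma 3.2.

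*Boundary points, $n=2$.* Let $z\in\partial D$. If $b(z)=0$, apply Lemma A.1 to $X-z$ with $\varepsilon_k=0$. It shows that $X\equiv z$.

If $b(z)\neq0$, let $\rho$ be the product of $\delta_z$ and the uniform law on the added circle. Then $G\rho$ is continuous off the support of $\rho$. It is at most $C\log(C/|x-z|)$, where $x$ denotes the first two coordinates. Since $b(z)\ne0$, any flow line spends time at most $Cr$ in $B(z,r)$ during a unit time interval. Therefore
$$\sup_y\int_0^1G\rho(\phi_{-t}y)^2\,dt<\infty .$$
By uniform integrability, $T_\kappa G\rho$ is continuous. So $\rho$ is admissible and $z\notin N$. This proves (i).

*Part* (ii). We return to $L$ on $\mathbb R^n$. Let $e=b(z)/|b(z)|$, and let a prime denote projection onto $e^\perp$. Decreasing $\varepsilon$, we may assume $\varepsilon\le1$ and $d(y+te)\ge\varepsilon t$. For small $r$ and $y\in\overline D\cap\overline B(z,r)$, set
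$$\ell(x)=r^{-1}e\cdot(x-y)-Mr^{-2}|(x-y)'|^2 .$$
Fix $M$ so large that $|x-y|=r$ and $\ell(x)>-\frac12$ imply $|x-y-re|\le\varepsilon r/2$. Then fix $\gamma$ so large that $a:D^2e^{\gamma\ell}\ge0$.

For small $r$ we have $b\cdot\nabla\ell\ge|b(z)|/(2r)$ on $B(y,r)$, and hence $Le^{\gamma\ell}\ge1/(Cr)$ there. So the exit time $\tau$ from $B(y,r)$ of any solution from $y$ satisfies $E\tau\le Cr$ and
$$1\le e^{-\gamma/2}+e^\gamma P\big(\ell(X_\tau)>-\tfrac12\big).$$
Let $\Xi_r$ be the union, over these $y$, of the balls $\overline B(y+re,\varepsilon r/2)$. We have shown

$$(3.4)\qquad E\tau\le Cr,\qquad P(X_\tau\in\Xi_r)\ge1/C .$$

Put $R=4/\varepsilon$ and $O=B(z,2Rr)\cap\{d>\varepsilon r/4\}$. Each point of $\Xi_r$ is joined to $z+Rre$ by a polygon through $y+re$ and $y+Rre$, on which $d\ge\varepsilon r/2$. In $O$ we have $|b|/h\le C/r$. Apply the Harnack inequality of Krylov and Safonov (1981) to $h^{-1}L$. It gives

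$$(3.5)\qquad\inf_{\Xi_r}v\ge v(z+Rre)/C$$

for every nonnegative $L$-harmonic function $v$ on $O$, with $C$ independent of $r$.

Let $\Psi=k\int_0^{1/k}\Psi_0(X_{t+\cdot})\,dt$, where $\Psi_0$ is a bounded continuous functional. Such functionals determine the law. Shifting the path by $t$ changes $\Psi$ by at most $Ct$. Let $m(r)$ and $m(r)+\omega(r)$ be the infimum and supremum of $E\Psi$ over all solutions starting in $\overline B(z,r)$.

Put $u(x)=E_x\Psi$ for $x\in D$. By (3.4) with $4Rr$ in place of $r$, the exit time $\tau_O$ has mean at most $Cr$. So $u$ differs on $O$ by at most $Cr$ from the harmonic function $\bar u(x)=E_xu(X_{\tau_O})$. The function $\bar u-m(2Rr)$ takes values in $[0,\omega(2Rr)]$. Changing the sign of $\Psi$ if necessary, we may assume it is at least $\omega(2Rr)/2$ at $z+Rre$. Then (3.5) and (3.4) give
$$m(r)\ge m(2Rr)+\omega(2Rr)/C-Cr .$$
Hence $\omega(r)\le(1-1/C)\,\omega(2Rr)+Cr$. So $\omega(0+)=0$, and $z\notin N$. $\square$

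**4. Proof of Theorem 1.2.** Theorem 1.1 applies to (1.3). A stationary solution is obtained as a limit point of $T^{-1}\int_0^T\operatorname{Law}(X_{t+\cdot})\,dt$. Every stationary solution has mean $\theta$.

If $\theta\in\partial D$, a stationary solution must lie in a supporting hyperplane through $\theta$. There $g=0$, so the solution follows the flow. By stationarity it equals $\theta$.

Suppose $\theta\in D$. Almost surely, any solution is in $D$ at some rational time, since otherwise it would follow the flow to $\theta$. Let $I$ be a shift-invariant event, and put $v(x)=P_x(I)$ for $x\in D$. For any solution, Theorem 1.1 gives $P(I\mid\mathcal F_t)=v(X_t)$ on $\{X_t\in D\}$. If $P$ is stationary, then
$$E\big[|1_I-v(X_0)|;X_0\in D\big]=E\big[|1_I-P(I\mid\mathcal F_t)|;X_t\in D\big]\to0\qquad\text{as }t\to\infty .$$
Since $P(X_0\in D)>0$, the function $v$ equals $0$ or $1$ somewhere in $D$. It is harmonic, so it is constant by the Harnack inequality. Thus $I$ has the same probability, $0$ or $1$, under every solution. By the ergodic theorem, the stationary solution is unique.

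Uniqueness and tightness make $\theta\mapsto\pi_\theta^{g,c}$ continuous. So $F_cg$ is continuous. By the above, it is positive in $D$ and zero on $\partial D$. This proves (i).

Part (ii) now follows by the argument of den Hollander and Swart, which we recall. If $p$ is a harmonic polynomial, homogeneous of degree $j$ in $x-\theta$, then $Lp=-cjp$. Hence $\int p\,d\pi^{g,c}_\theta=p(\theta)$ for every harmonic polynomial. By dilation and the Runge theorem for harmonic functions, this extends to all harmonic functions continuous on $\overline D$. Apply it to $ng^*(x)+|x-\theta|^2$. Stationarity also gives $c\int|x-\theta|^2\,d\pi^{g,c}_\theta=nF_cg(\theta)$. Therefore

$$(4.1)\qquad\int g^*\,d\pi^{g,c}_\theta=g^*(\theta)-F_cg(\theta)/c .$$

Let $g_0=g$ and $g_k=F_{c_k}g_{k-1}$. Let $\Pi_k$ be the Markov operator $\pi^{g_{k-1},c_k}\cdots\pi^{g_0,c_1}$. Then $\Pi_kg=g_k$, and (4.1) gives $\Pi_kg^*=g^*-s_kg_k$ by induction. For each $\varepsilon>0$ we have $0\le g^*\le\varepsilon+C_\varepsilon g$. Hence
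$$0\le g^*-s_kg_k\le\varepsilon+C_\varepsilon g_k\le\varepsilon+C_\varepsilon\|g^*\|_\infty/s_k ,$$
which proves (ii).

The planar case of (iii) follows from (i) and Theorem 1.1(i). For the other case, suppose $g\ge\varepsilon g^*$. By (4.1), $F_cg\ge(1/\varepsilon+1/c)^{-1}g^*$, so the class is preserved. By Hopf's lemma, $g\ge d/C$.

It remains to check uniqueness from $z\in\partial D$. If the segment $[z,\theta]$ meets $D$, then concavity of $d$ on $\overline D$ shows that Theorem 1.1(ii) applies. Otherwise there is an affine function $\ell$, positive in $D$, that vanishes at $z$ and $\theta$. Then $E\ell(X_t)=0$. So $X$ stays on $\partial D$ and follows the flow. $\square$

**5. Proofs of Theorems 1.3 and 1.4.** Both examples use the fact that an isotropic martingale is a time-changed Brownian motion, which in dimension at least two can leave a point but cannot return to it. This is the mechanism of the counterexample of Watanabe and Yamada (1971).

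PROOF OF THEOREM 1.3. We may take $\theta=0$ and $c=1$. For any coefficient $g$, a solution satisfies

$$(5.1)\qquad e^tX_t=X_0+W(J_t),\qquad J_t=2\int_0^te^{2s}g(X_s)\,ds,$$

where $W$ is a Brownian motion. Let $x'$ be the projection of $x$ onto $z^\perp$, a space of dimension at least two. We build one solution that avoids a thin spine around the axis $\{x'=0\}$, and another that begins inside it.

Let $g_0=\min(d,|x'|)$. Take solutions $X^k$ for $g_0$ from points $z_k\to z$ with $z_k'\ne0$. By (5.1) they never meet the axis. Let $O_\delta$ be the open set $\{|x'|<\min(d(x),\delta)\}$. Then
$$E\int_0^11_{O_\delta}(X^k_t)\,dt\le E\int_0^C\frac{1\{|z_k'+W_u'|<3\delta\}}{|z_k'+W'_u|}\,du\le C\delta^{1/2}.$$
The last step uses $\sup_yE\int_0^C|y+W_u'|^{-3/2}\,du<\infty$.

A weak limit point $X$ is therefore a solution for $g_0$ from $z$ that spends no time, up to time $1$, on the part of the axis inside $D$. If $J_t=0$ for some $t>0$, then $X_s=e^{-s}z$ for $s\le t$, which is impossible. So almost surely $J_t>0$, and hence $X_t'\ne0$, for all $t>0$.

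For each $j$, the infimum of $|X_t'|$ over $\{t\le1:|X_t-z|\ge2^{-j}\}$ is almost surely positive. We can thus choose a nondecreasing Lipschitz function $\eta$, with $0<\eta(s)\le s\wedge1$ for $s>0$, such that

$$(5.2)\qquad P\big(|X'_t|\ge2\eta(|X_t-z|)>0\text{ for all }0<t\le1\big)>0 .$$

Writing $s=|x-z|$, define
$$g(x)=\min\Big\{d(x),\ \max\big[\eta(s/2)^4,\ \min(|x'|,\,2|x'|-2\eta(s))\big]\Big\}.$$
This is a Lipschitz member of $\mathcal H$. It equals $g_0$ where $|x'|\ge2\eta(s)$. It equals $g_1=\min(d,\eta(s/2)^4)$ where $|x'|\le\eta(s)$.

Let $\widetilde X$ be a solution for $g_1$ from $z$, and put $R_t=\sup_{u\le t}|\widetilde X_u-z|$. In (5.1) for $\widetilde X$, we have $J_t\le\eta(R_t/2)^4$ for small $t$. Since $|W(u)|\le u^{1/3}$ for small $u$,
$$|W(J_t)|\le\eta(R_t/2)^{4/3}\le R_t^{4/3}.$$
It follows that $R_t\sim t|z|\sim|\widetilde X_t-z|$ as $t\to0$. Hence, almost surely,

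$$(5.3)\qquad|\widetilde X'_t|\le\eta(|\widetilde X_t-z|)\qquad\text{for all small }t.$$

Stop $X$ when it leaves $\{|x'|\ge2\eta(s)\}$, and stop $\widetilde X$ when it leaves $\{|x'|\le\eta(s)\}$. Continue each with a measurable family of solutions for $g$ [Stroock and Varadhan (1979), Chapter 12]. This gives two solutions for $g$ from $z$. By (5.2) and (5.3), their laws differ. $\square$

We turn to Theorem 1.4. Let $y(x)=1-|x|^2$, fix a nonzero $\zeta\in C_c^\infty((1,2))$, and put
$$w(x)=\sum_{j\ge1}2^{-j(1+\alpha)}\zeta(2^jy(x))\sum_{i=1}^n\sin(2^jx_i),\qquad h=2y+\delta w\ \text{ on }\overline D .$$
The terms with different $j$ have disjoint supports, and $|D^kw|\le Cy^{1+\alpha-k}$ in $D$ for $k=0,1,2$. So $w\in C^{1,\alpha}(\overline D)\cap C^\infty(D)$.

Choose $\kappa$ with $2\alpha<\kappa<1-c/2$. Take any $\delta>0$ so small that $(1-\kappa)h\ge c'y$ for some $c'>c$. By Theorem 1.1, uniqueness in law holds from every point. In $D$,
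$$Ly^\kappa=\kappa y^{\kappa-1}\Big[2|x|^2\Big(c-(1-\kappa)\frac hy\Big)-nh\Big]\le-\frac1C .$$
So the mean hitting time of $\partial D$ from $x$ is at most $Cy(x)^\kappa$. If $X_0\in\partial D$, then $Ey(X_\varepsilon)\le2c\varepsilon$. By Jensen's inequality,

$$(5.4)\qquad E\inf\{t\ge\varepsilon:X_t\in\partial D\}\le C\varepsilon^\kappa,\qquad X_0\in\partial D,\ \varepsilon\le1 .$$

Let $X,\widetilde X$ be solutions with the same Brownian motion and distinct deterministic starting points. Then
$$Z_t:=e^{ct}(\widetilde X_t-X_t)=Z_0+W(J_t),\qquad J_t=\int_0^te^{2cs}\big(h(\widetilde X_s)^{1/2}-h(X_s)^{1/2}\big)^2\,ds,$$
where $W$ is a Brownian motion. In particular $Z$ never vanishes. Put $\gamma=\kappa-2\alpha>0$. Then $|Z|^\gamma$ is a submartingale with compensator $\frac12\gamma(\gamma+n-2)\int|Z|^{\gamma-2}\,dJ$.

The next lemma shows that the gain of this submartingale at a boundary visit is at least of the order of the waiting time in (5.4).

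LEMMA 5.1. *There is $\varepsilon_0\in(0,1)$ such that, if $X_0\in\partial D$ and $\varepsilon=|Z_0|\le\varepsilon_0$, then $E|Z_\varepsilon|^\gamma-\varepsilon^\gamma\ge\varepsilon^\kappa/C$.*

PROOF. It suffices to find $p,\varepsilon_0>0$ such that all these pairs satisfy

$$(5.5)\qquad P(J_\varepsilon\ge p\varepsilon^{2+2\alpha})\ge p .$$

Indeed, for small $\varepsilon$, the probability that $|W|$ reaches $\varepsilon$ by time $p\varepsilon^{2+2\alpha}$ is at most $p/2$. So the compensator at time $\varepsilon$ has mean at least $\varepsilon^{\gamma-2}\varepsilon^{2+2\alpha}/C=\varepsilon^\kappa/C$.

If (5.5) fails, there is a sequence of pairs with $\varepsilon\to0$ and $\varepsilon^{-2-2\alpha}J_\varepsilon\to0$ in probability. Write $z_\varepsilon=X_0$ and $v_\varepsilon=Z_0/\varepsilon$. Along a subsequence, $z_\varepsilon\to z$ and $v_\varepsilon\to v$, with $|v|=1$. Put $\ell(\xi)=-2z\cdot\xi$. By a diagonal argument, we may also assume that $\varepsilon^{-1-\alpha}w(z_\varepsilon+\varepsilon\xi)$ converges locally uniformly to
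$$w_\infty(\xi)=\sum_{k\in\mathbb Z}s_k^{-1-\alpha}\zeta(s_k\ell(\xi))\sum_i\sin(s_k\xi_i+\varphi_{ik}).$$
Here $s_k=2^ks_0$ with $s_0\in[1,2]$, and the $\varphi_{ik}$ are constants.

The processes $\xi^\varepsilon_t=(X_{\varepsilon t}-z_\varepsilon)/\varepsilon$, $t\le1$, have bounded drift and covariance rate at most $C|\xi^\varepsilon_t|$. So they are tight. A limit point solves
$$d\xi=\sqrt{2\ell(\xi)}\,dB-cz\,dt,\qquad\xi_0=0,$$
in $\{\ell\ge0\}$.

The following estimates hold in probability, uniformly in $t\le1$:
$$\widetilde X_{\varepsilon t}-X_{\varepsilon t}=\varepsilon v_\varepsilon+o(\varepsilon^{1+\alpha}),\qquad y(\widetilde X_{\varepsilon t})-y(X_{\varepsilon t})=-2\varepsilon z_\varepsilon\cdot v_\varepsilon+o(\varepsilon^{1+\alpha}).$$
Also $h=O(\varepsilon)$ along both paths, so
$$\int_0^1|h(\widetilde X_{\varepsilon t})-h(X_{\varepsilon t})|^2\,dt=O(J_\varepsilon)=o(\varepsilon^{2+2\alpha}).$$
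Combining these, we get, in probability,
$$\delta\big[w_\infty(\xi^\varepsilon_t+v)-w_\infty(\xi_t^\varepsilon)\big]-4\varepsilon^{-\alpha}z_\varepsilon\cdot v_\varepsilon\to0\quad\text{in }L^2([0,1],dt).$$
Hence $\varepsilon^{-\alpha}z_\varepsilon\cdot v_\varepsilon$ is bounded, and $\ell(v)=0$. Moreover, $w_\infty(\xi_t+v)-w_\infty(\xi_t)$ is almost surely constant in $t$. Its value at $t=0$ is $0$.

The process $\xi$ enters $\{\ell>0\}$ at once. It is nondegenerate there, so it visits any ball in that half-space before time $1$ with positive probability. Thus $w_\infty(\cdot+v)=w_\infty$ on $\{\ell>0\}$. On the open set where $\zeta(s_k\ell)\ne0$, this says
$$\sum_i\big[\sin(s_k\xi_i+s_kv_i+\varphi_{ik})-\sin(s_k\xi_i+\varphi_{ik})\big]=0 .$$
Differentiating in $\xi_i$ gives $s_kv_i\in2\pi\mathbb Z$. Letting $k\to-\infty$ gives $v=0$, a contradiction. $\square$

PROOF OF THEOREM 1.4. Suppose pathwise uniqueness holds from some $x\in\overline D$. By Skorokhod's theorem, there are pairs $(X,\widetilde X)$ as above with $X_0=x$ and any $\widetilde X_0\ne x$. By tightness and pathwise uniqueness, $Z\to0$ locally uniformly in probability as $\widetilde X_0\to x$.

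Let $S_0$ be the first time $X$ is on $\partial D$, and let $T=ES_0+1$. Define
$$\varepsilon_{(k)}=|\widetilde X_{S_k}-X_{S_k}|,\qquad S_{k+1}=\inf\{t\ge S_k+\varepsilon_{(k)}:X_t\in\partial D\}.$$
Since $Z$ never vanishes, $S_k\to\infty$. Let $H_k=\{S_k\le T,\ \varepsilon_{(k)}\le\varepsilon_0\}$. The intervals $(S_k,S_k+\varepsilon_{(k)})$ are disjoint. Applying Lemma 5.1 and (5.4) conditionally at each $S_k$, we get
$$\begin{aligned}E|Z_{T+1}|^\gamma&\ge\sum_kE\big[|Z_{S_k+\varepsilon_{(k)}}|^\gamma-|Z_{S_k}|^\gamma;H_k\big]\\&\ge C^{-1}\sum_kE[S_{k+1}-S_k;H_k]\\&\ge C^{-1}E\Big[(T-S_0)^+;\ \sup_{t\le T}|Z_t|\le\varepsilon_0\Big].\end{aligned}$$
As $\widetilde X_0\to x$, the left side tends to $0$, while the right side has limit at least $1/C$. So pathwise uniqueness fails.

Cherny (2002) proved that, for a given starting point, uniqueness in law and strong existence together imply pathwise uniqueness. Hence there is no strong solution. $\square$

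**6. Open questions.**

1. Is there a test of Wiener type for membership in $N$? In particular, is $N$ empty for (1.3) on every convex set when $g$ is comparable to $g^*$?
2. Does pathwise uniqueness hold in the setting of Theorem 1.4 when $\alpha>\frac12-\frac c4$?
3. Does weak uniqueness hold for a system of linearly interacting copies of (1.3)? Each component then has its own time change, which our argument does not allow.

## APPENDIX: A BARRIER ESTIMATE

The lemma says that a process whose noise is switched off in a cone cannot leave the vertex. Homogeneous barriers of the kind used here go back to Miller (1967).

LEMMA A.1. *Let $\Gamma$ be a truncated open circular cone with vertex $0$, and let $a_0$ be positive definite. There is $\eta>0$ with the following property. Let $Z^k$ be Itô processes on $[0,t_0]$ with deterministic $Z^k_0\to0$, covariance rate $2q_ta_t$ and drift $q_t\beta_t+v_t$, where the coefficients may depend on $k$. Suppose there are $r_0,M>0$ and $\varepsilon_k\to0$ such that, whenever $|Z^k_t|\le r_0$,*
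$$0\le q_t\le M,\quad|a_t-a_0|\le\eta,\quad|\beta_t|\le M,\quad|v_t|\le M|Z^k_t|,\quad q_t1_\Gamma(Z^k_t)\le\varepsilon_k .$$
*Then $\sup_{t\le t_0}|Z_t^k|+\int_0^{t_0}q_t\,dt\to0$ in probability.*

PROOF. Make a linear change of variables and shrink $\Gamma$. We may then assume that $a_0=I$ and that $\Gamma$ is a truncation of a convex cone $\Gamma_\infty$ with unit axis $e$.

Choose a smooth $\chi>0$ on the unit sphere whose spherical Laplacian is $-1$ outside $\Gamma_\infty$. To do so, solve a Poisson equation with mean-zero data and add a constant. For small $\gamma>0$, the function $\psi(x)=|x|^\gamma\chi(x/|x|)$ satisfies
$$\Delta\psi=|x|^{\gamma-2}\big[\gamma(\gamma+n-2)\chi-1\big]\le-\tfrac12|x|^{\gamma-2}\qquad\text{outside }\Gamma_\infty\cup\{0\}.$$
Fix $\eta$ small. Then there is $r_1>0$ such that

$$(\mathrm A.1)\qquad a:D^2\psi(x)+\beta\cdot\nabla\psi(x)\le0$$

whenever $|a-I|\le\eta$, $|\beta|\le M$, $0<|x|\le2r_1$ and $x\notin\Gamma_\infty$.

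Let $\psi_1$ be smooth and positive, and equal to $\psi(x-e)$ outside a small closed ball about $e$ contained in $\Gamma_\infty$. Put $\psi_\delta(x)=\delta^\gamma\psi_1(x/\delta)$. With constants independent of $\delta$, the function $\psi_\delta$ is comparable to $(\delta+|x|)^\gamma$, and $|x||\nabla\psi_\delta|\le C\psi_\delta$.

Fix $r\le r_0\wedge r_1$ smaller than the length of $\Gamma$, and let $\delta\le r$. If $x\notin\Gamma_\infty$, then $x-\delta e\notin\Gamma_\infty$. So $\psi_\delta$ satisfies (A.1) on $B(0,r)\setminus\Gamma$. Let $\tau$ be the minimum of $t_0$ and the exit time of $Z^k$ from $B(0,r)$. Before $\tau$, the drift of $\psi_\delta(Z^k)$ is at most $C\psi_\delta(Z^k)+C_\delta\varepsilon_k$. By Gronwall's inequality,
$$\limsup_kP\Big(\sup_{t\le t_0}|Z^k_t|\ge r\Big)\le Cr^{-\gamma}\limsup_kE\psi_\delta(Z^k_\tau)\le C(\delta/r)^\gamma .$$
Letting $\delta\to0$ shows that $\sup_{t\le t_0}|Z^k_t|\to0$ in probability.

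For small $r$, the drift of $|Z^k|^2$ before $\tau$ is at least $q_t-2Mr^2$. Hence $E\int_0^\tau q_t\,dt\le Cr^2$ for large $k$. Since $P(\tau=t_0)\to1$ and $r$ is arbitrary, the integral also tends to $0$ in probability. $\square$
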